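\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\Zg}{\textnormal{Zg}}
\newcommand{\pp}{\textnormal{pp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Conc}{\operatorname{Con_c}}
\newcommand{\J}{\textnormal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\st}{\ \vert\ }

\title{Ziegler Spectra of Countable Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which topological spaces are Ziegler spectra of countable rings. The answer is an analogue of Hochster's theorem on prime spectra, and it describes the spaces themselves, not only their $T_0$-quotients. Every space which occurs is the Ziegler spectrum of an ultramatricial algebra over any given countable field. On the way we prove that, over a countable ring, each class of topologically indistinguishable points has either one or continuum many elements, and we deduce that the left and right Ziegler spectra of a countable ring are homeomorphic. Finally, we show that some compact sober space with a basis of compact open sets is not the Ziegler spectrum of any ring, even up to topological indistinguishability.
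\end{abstract}

\maketitle

Ziegler \cite{Zie} organised the indecomposable pure-injective right modules over a ring $R$ into a topological space, $\Zg_R$, whose closed sets classify the definable classes of $R$-modules. This space has since been computed for many particular rings.

In this article we ask which topological spaces are Ziegler spectra, and we give a complete answer for countable rings.

The model for such an answer is Hochster's characterisation \cite{Hoc} of the prime spectra of commutative rings. Gregory and Puninski go through Hochster's conditions in the introduction to \cite{GP}. Ziegler spectra are always compact and always have a basis of compact open sets. They need not be $T_0$, and the intersection of two compact open sets need not be compact. The remaining condition, soberness, was established for countable rings by Herzog \cite{Her}, for Pr\"ufer domains by Gregory \cite{Gre} and for serial rings in \cite{GP}.

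Our main result, \ref{main}, is that a topological space $Z$ is homeomorphic to the Ziegler spectrum of a countable ring if and only if it has the following four properties.
\begin{enumerate}[(Z1)]
\item $Z$ is compact and has a countable basis of compact open sets.
\item Every irreducible closed subset of $Z$ is the closure of a point.
\item Every class of topologically indistinguishable points of $Z$ has cardinality $1$ or $2^{\aleph_0}$.
\item The set of points whose class has cardinality $1$ is a union of countably many locally closed Hausdorff subsets of $Z$.
\end{enumerate}

One part of this follows from earlier work. Bergman \cite{Ber} (see \cite{GW} for published proofs) showed that every algebraic distributive lattice with countably many compact elements is the ideal lattice of a locally matricial algebra, and Bratteli and Elliott \cite{BE} described the primitive ideal spaces of separable AF $C^*$-algebras. Bergman's theorem and Herzog's together determine the quotients $\Zg_R/T_0$ for countable $R$. However, the quotient forgets how many modules lie over each of its points. For instance, it does not distinguish a field from a simple von Neumann regular ring which is not artinian. What we add is the necessity of (Z3) and (Z4), and the proof that there is no further constraint.

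In section \ref{Scountable} we prove necessity. The key step, \ref{continuum}, is that an irreducible closed set without a minimal pair has continuum many generic points. This is an analogue for modules of Glimm's theorem \cite{Gli} on the irreducible representations of a separable $C^*$-algebra with a given kernel. The proof combines two known devices: the binary tree of pp-pairs with which Ziegler constructs continuum many points \cite[Section 8]{Zie}, and Herzog's construction of a generic point by meeting countably many open sets. Herzog's elementary duality shows that the left and right spectra of a countable ring are homeomorphic \emph{after} indistinguishable points are identified (see \cite[Section 5.4]{PSL} and \cite[5.11]{Pos} for the problem of comparing the two spectra). We prove, \ref{leftright}, that the spaces themselves are homeomorphic.

In section \ref{Sultra} we prove sufficiency. We build a Bratteli diagram from finite covers of $Z$, as in the work on ideal lattices just mentioned. The new difficulty is to prescribe exactly which prime factors of the resulting algebra have a minimal one-sided ideal. We do this by separating the covers along the Hausdorff sets of (Z4), \ref{separate}, and then choosing the multiplicities of the edges.

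In section \ref{Suncountable} we show that countability matters. An example from \cite{GP} violates (Z3). More seriously, we deduce from the work of Wehrung \cite{Weh07} and R\r{u}\v{z}i\v{c}ka \cite{Ruz08} on the congruence lattice problem that compactness, soberness and a basis of compact open sets do not suffice to make a space a Ziegler spectrum, even up to $T_0$, \ref{aleph2}. We do not obtain a characterisation for uncountable rings.

\section{Preliminaries}

Our reference for the model theory of modules is \cite{PSL}. Rings have an identity, modules are right modules, finite sets count as countable, and compact spaces need not be Hausdorff.

We write $\pp_R^1$ for the lattice of pp-$1$-formulae over $R$ up to equivalence, ordered by implication, with meet $\wedge$ and join $+$. For $\phi,\psi\in\pp_R^1$ let
\[(\phi/\psi):=\{N\in\Zg_R\st\phi(N)\not\subseteq\psi(N)\}.\]
These sets form a basis for the topology of $\Zg_R$, and $\Zg_R=(x=x/x=0)$.

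If $C\subseteq\Zg_R$ is closed, then $\phi\leq_C\psi$ means that $\phi(N)\subseteq\psi(N)$ for all $N\in C$, that is, $(\phi/\psi)\cap C=\emptyset$. The associated equivalence relation $\equiv_C$ is a congruence on the lattice $\pp_R^1$. We call $\phi/\psi$ a \textbf{$C$-minimal pair} if $\psi<_C\phi$ and there is no $\chi$ with $\psi<_C\chi<_C\phi$.

By a \textbf{pp-type} we mean a filter in $\pp_R^1$. It is \textbf{irreducible} if it is the set of formulae satisfied by some non-zero element of some $N\in\Zg_R$. In that case $N$ is determined by the type $p$, and we denote it by $N(p)$.

\begin{theorem}[Ziegler]\label{ziegler}
Let $R$ be a ring.
\begin{enumerate}
\item \cite[4.4]{Zie} A pp-type $p$ not containing $x=0$ is irreducible if and only if for all $\sigma_1,\sigma_2\notin p$ there is $\tau\in p$ with $\sigma_1\wedge\tau+\sigma_2\wedge\tau\notin p$.
\item \cite[4.9]{Zie} Each set $(\phi/\psi)$ is compact. If $p$ is irreducible, then the sets $(\phi/\psi)$ with $\phi\in p$ and $\psi\notin p$ form a neighbourhood basis of $N(p)$.
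\item \cite[7.10]{Zie} If $\psi\leq\phi$ and $N,M$ are distinct points of $(\phi/\psi)$, then there is $\chi$ with $\psi\leq\chi\leq\phi$ such that one of $N,M$ lies in $(\phi/\chi)$ and the other lies in $(\chi/\psi)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Herzog]\cite[Section 4]{Her}, \cite[Section 5.4]{PSL}\label{duality}
Let $R$ be a ring. There is an anti-isomorphism $D:\pp_R^1\to\pp_{R^{\mathrm{op}}}^1$ such that $(\phi/\psi)\mapsto(D\psi/D\phi)$ extends to an isomorphism between the lattices of open subsets of $\Zg_R$ and $\Zg_{R^{\mathrm{op}}}$.
\end{theorem}

The next two lemmas are standard. We recall their short proofs.

\begin{lemma}\label{hull}
Let $C\subseteq\Zg_R$ be closed and let $p$ be an irreducible pp-type which is a union of $\equiv_C$-classes. Then $N(p)\in C$.
\end{lemma}
\begin{proof}
Otherwise, by \ref{ziegler}(2), there are $\phi\in p$ and $\psi\notin p$ with $(\phi/\psi)\cap C=\emptyset$. Then $\phi\equiv_C\phi\wedge\psi$, which forces $\psi\in p$.
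\end{proof}

\begin{lemma}\label{link}
Let $a,b$ be non-zero elements of $N\in\Zg_R$. There is a pp-formula $\rho(x,y)$ such that $\rho(a,b)$ holds in $N$ and $\rho(a,0)$ does not.
\end{lemma}
\begin{proof}
Otherwise every pp-formula true of $(a,b)$ is true of $(a,0)$. As $N$ is pure-injective, there is then $f\in\End N$ with $f(a)=a$ and $f(b)=0$. Neither $f$ nor $1-f$ is injective, which is impossible since $\End N$ is local.
\end{proof}

Let $Z$ be a topological space. Irreducible sets are non-empty by convention. A \textbf{generic point} of a closed set $C$ is a point with closure $C$, and $Z$ is \textbf{sober} if it satisfies (Z2). Two points are \textbf{topologically indistinguishable} if they lie in the same open sets. So the points indistinguishable from $z$ are the generic points of $\cl z$. If $z$ is the only one, we call $z$ a \textbf{$T_0$-point}. The quotient of $Z$ by indistinguishability is denoted $Z/T_0$. A subset is \textbf{locally closed} if it is the intersection of an open set and a closed set.

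An isomorphism $F$ from the lattice of open subsets of $Z$ to that of a space $Z'$ induces an isomorphism $C\mapsto Z'\setminus F(Z\setminus C)$ between the lattices of closed subsets. This matches up the irreducible ones.

\begin{lemma}\label{count}
Suppose that irreducible closed sets which correspond under $F$ have the same number of generic points. Then there is a homeomorphism $f:Z\to Z'$ with $f(U)=F(U)$ for all open $U$.
\end{lemma}
\begin{proof}
Each point is a generic point of exactly one irreducible closed set. So there is a bijection $f:Z\to Z'$ such that $\cl z$ corresponds to $\cl f(z)$ for all $z$. Now $z\in U$ if and only if $U\not\subseteq Z\setminus\cl z$. This is equivalent to $F(U)\not\subseteq Z'\setminus\cl f(z)$, and hence to $f(z)\in F(U)$.
\end{proof}

We will also need the well-known description of the topology over a von Neumann regular ring. For a two-sided ideal $\fa$ put $O(\fa):=\{N\in\Zg_R\st N\fa\neq0\}$.

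\begin{lemma}\label{regular}
Let $R$ be von Neumann regular.
\begin{enumerate}
\item The map $\fa\mapsto O(\fa)$ is an isomorphism from the lattice of two-sided ideals of $R$ to the lattice of open subsets of $\Zg_R$.
\item If $C=\Zg_R\setminus O(\fa)$, then there is a $C$-minimal pair if and only if $R/\fa$ has a primitive idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a regular ring every pp-formula is equivalent to a quantifier-free one \cite[Section 2.3]{PSL}, and every finitely generated one-sided ideal is generated by an idempotent. So every pp-$1$-formula is equivalent to $e|x$, that is, to $\exists y\ x=ye$, for some idempotent $e$. For idempotents $e,f$ we have $Ne\subseteq Nf$ if and only if $Ne(1-f)=0$. Thus $(e|x/f|x)=O(Re(1-f)R)$. Conversely $O(RrR)=(x=x/xr=0)$ is open. As $O$ takes sums to unions, the open sets are exactly the sets $O(\fa)$.

If $r\notin\fa$ then, since $R/\fa$ has zero Jacobson radical, some simple $R/\fa$-module is not annihilated by $r$. Its injective hull over $R/\fa$ is a point $N\in\Zg_R$ with $N\fa=0$ and $Nr\neq0$. So $\fa$ is the intersection of the annihilators of the points outside $O(\fa)$, and (1) follows.

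It also follows that $e|x\leq_Cf|x$ if and only if $e(1-f)\in\fa$. Therefore $\pp_R^1/{\equiv_C}$ is isomorphic to the lattice of principal left ideals of $R/\fa$. This lattice is complemented and modular, so it has a two-element interval if and only if it has an atom. Its atoms are the left ideals generated by primitive idempotents.
\end{proof}

\section{Countable rings}\label{Scountable}

In this section we count the generic points of an irreducible closed subset of $\Zg_R$ and deduce (Z1)--(Z4). The first three lemmas hold for all rings.

\begin{lemma}\label{onegeneric}
Let $C\subseteq\Zg_R$ be an irreducible closed set. If there is a $C$-minimal pair, then $C$ has exactly one generic point.
\end{lemma}
\begin{proof}
Let $\phi/\psi$ be $C$-minimal. We may assume that $\psi\leq\phi$. By \ref{ziegler}(3), the non-empty set $(\phi/\psi)\cap C$ consists of a single point. It is open in the irreducible set $C$, so it is dense in $C$, and it contains every generic point of $C$.
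\end{proof}

For $\psi\leq\phi$, let $H(\phi/\psi)$ be the set of $N\in\Zg_R$ such that $\phi/\psi$ is $\cl N$-minimal.

\begin{lemma}\label{hausdorff}
The set $H(\phi/\psi)$ is locally closed and Hausdorff.
\end{lemma}
\begin{proof}
We have
\[H(\phi/\psi)=(\phi/\psi)\setminus\bigcup_{\psi\leq\chi\leq\phi}\big((\phi/\chi)\cap(\chi/\psi)\big),\]
so this set is locally closed. By \ref{ziegler}(3), any two distinct points of it have neighbourhoods of the form $(\phi/\chi)$ and $(\chi/\psi)$. These have disjoint traces on $H(\phi/\psi)$.
\end{proof}

Fix an irreducible closed set $C$. A \textbf{condition} is a pair $(\phi,\psi)$ of pp-$1$-formulae with $\psi<_C\phi$. A condition $(\phi',\psi')$ \textbf{extends} $(\phi,\psi)$ if
\[\phi'\leq_C\phi\quad\text{and}\quad\psi\wedge\phi'\leq_C\psi'.\]
This relation is reflexive and transitive. The condition $(\phi,\psi)$ \textbf{decides} a formula $\sigma$ if $\phi\leq_C\sigma$ or $\sigma\wedge\phi\leq_C\psi$. Each of these two alternatives is inherited by extensions.

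\begin{lemma}\label{extend}
Let $(\phi,\psi)$ be a condition, let $\sigma\in\pp_R^1$ and let $O$ be an open set meeting $C$. There is an extension $(\phi',\psi')$ of $(\phi,\psi)$ which decides $\sigma$ and satisfies $(\phi'/\psi')\subseteq O$.
\end{lemma}
\begin{proof}
If $\sigma\wedge\phi\not\leq_C\psi$, then $(\phi\wedge\sigma,\psi\wedge\sigma)$ is an extension which decides $\sigma$. So we may assume that $(\phi,\psi)$ already decides $\sigma$.

As $C$ is irreducible, there is $N\in C\cap O\cap(\phi/\psi)$. Let $p$ be the pp-type of an element of $\phi(N)\setminus\psi(N)$. By \ref{ziegler}(2) there are $\alpha\in p$ and $\beta\notin p$ with $(\alpha/\beta)\subseteq O$. By \ref{ziegler}(1) there is $\tau\in p$ with $\psi\wedge\tau+\beta\wedge\tau\notin p$. Put
\[\phi':=\phi\wedge\alpha\wedge\tau\quad\text{and}\quad\psi':=\psi\wedge\phi'+\beta\wedge\phi'.\]
Then $\phi'\in p$ and $\psi'\notin p$. Since $N\in C$, the pair $(\phi',\psi')$ is a condition, and it extends $(\phi,\psi)$. An element satisfying $\phi'$ but not $\psi'$ satisfies $\alpha$ but not $\beta$. Hence $(\phi'/\psi')\subseteq(\alpha/\beta)\subseteq O$.
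\end{proof}

We come to the key step.

\begin{proposition}\label{continuum}
Let $R$ be countable and let $C\subseteq\Zg_R$ be an irreducible closed set. If there is no $C$-minimal pair, then $C$ has exactly $2^{\aleph_0}$ generic points.
\end{proposition}
\begin{proof}
There are at most $2^{\aleph_0}$ pp-types, so $\Zg_R$ has at most $2^{\aleph_0}$ points.

List the pp-$1$-formulae as $\sigma_0,\sigma_1,\ldots$ and the basic open sets which meet $C$ as $O_0,O_1,\ldots$, allowing repetitions. For each finite binary sequence $s$, of length $n$ say, we choose a condition $(\phi_s,\psi_s)$ and a formula $\chi_s$ such that
\begin{enumerate}[(i)]
\item $(\phi_s,\psi_s)$ decides $\sigma_n$ and $(\phi_s/\psi_s)\subseteq O_n$;
\item $\psi_s<_C\chi_s<_C\phi_s$;
\item $(\phi_{s0},\psi_{s0})$ extends $(\chi_s,\psi_s)$, and $(\phi_{s1},\psi_{s1})$ extends $(\phi_s,\chi_s)$.
\end{enumerate}
This is done by recursion on $n$. We start by extending the condition $(x=x,x=0)$, and we use \ref{extend} for (i) and (iii) and the absence of minimal pairs for (ii). Both $(\chi_s,\psi_s)$ and $(\phi_s,\chi_s)$ extend $(\phi_s,\psi_s)$. So $(\phi_t,\psi_t)$ extends $(\phi_s,\psi_s)$ whenever $s$ is an initial segment of $t$, which we write as $s\subseteq t$.

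For an infinite binary sequence $\eta$ let
\[p_\eta:=\{\sigma\in\pp_R^1\st\phi_s\leq_C\sigma\text{ for some finite }s\subseteq\eta\}.\]
This is a pp-type and a union of $\equiv_C$-classes. Every formula is decided along $\eta$, and no condition satisfies both alternatives for the same formula. Therefore
\begin{equation}\label{omit}
\sigma\notin p_\eta\iff\sigma\wedge\phi_t\leq_C\psi_t\text{ for all sufficiently long finite }t\subseteq\eta.
\end{equation}
In particular $\psi_s\notin p_\eta$ for all finite $s\subseteq\eta$. By (iii) and \eqref{omit}, for finite $t\subseteq\eta$,
\begin{equation}\label{branch}
\chi_t\in p_\eta\iff t0\subseteq\eta.
\end{equation}

Suppose that $\sigma,\sigma'\notin p_\eta$. By \eqref{omit}, $\sigma\wedge\phi_t+\sigma'\wedge\phi_t\leq_C\psi_t$ for some $t\subseteq\eta$, and so this sum is not in $p_\eta$. Thus $p_\eta$ is irreducible by \ref{ziegler}(1). The point $N(p_\eta)$ belongs to $C$ by \ref{hull}. It belongs to $(\phi_s/\psi_s)$ for all finite $s\subseteq\eta$, and hence to every $O_n$. So it is a generic point of $C$.

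It remains to show that the map $\eta\mapsto N(p_\eta)$ has countable fibres. Fix $M\in C$ and a non-zero element $b\in M$. Suppose that $N(p_\eta)=M$, and let $a\in M$ have pp-type $p_\eta$. Choose $\rho(x,y)$ for $a$ and $b$ as in \ref{link}. Then $\rho(x,0)\notin p_\eta$. By \eqref{omit} there is a finite $s\subseteq\eta$ such that $\rho(x,0)\wedge\phi_t\leq_C\psi_t$ whenever $s\subseteq t\subseteq\eta$. We claim that, for all such $t$,
\begin{equation}\label{recover}
t0\subseteq\eta\iff M\models\exists x\,(\chi_t(x)\wedge\rho(x,b)).
\end{equation}
If $t0\subseteq\eta$ then $a$ is a witness, by \eqref{branch}. Conversely, let $a'$ be a witness. Both $a$ and $a'$ lie in $\phi_t(M)$, and $\rho(a-a',0)$ holds. So $a-a'\in\psi_t(M)\subseteq\chi_t(M)$. Hence $a\in\chi_t(M)$, and $t0\subseteq\eta$ by \eqref{branch}.

By \eqref{recover}, $\eta$ can be recovered one digit at a time from the pair $(s,\rho)$. There are only countably many such pairs, so the fibre over $M$ is countable.
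\end{proof}

\begin{theorem}\label{necessary}
Let $R$ be a countable ring. Then $\Zg_R$ satisfies \textup{(Z1)--(Z4)}. A point $N$ is a $T_0$-point if and only if there is a $\cl N$-minimal pair.
\end{theorem}
\begin{proof}
Property (Z1) follows from \ref{ziegler}(2). By \ref{onegeneric} and \ref{continuum}, an irreducible closed set $C$ has one generic point if there is a $C$-minimal pair, and $2^{\aleph_0}$ generic points otherwise. This gives (Z3) and the last assertion, and it reproves Herzog's theorem that (Z2) holds. The set of $T_0$-points is therefore the union of the countably many sets $H(\phi/\psi)$, and (Z4) follows from \ref{hausdorff}.
\end{proof}

Two points of $\Zg_R$ are topologically indistinguishable if and only if they are elementarily equivalent \cite[Section 1]{GP}. So (Z3) has the following model-theoretic form.

\begin{cor}
Up to isomorphism, a complete theory of modules over a countable ring has $0$, $1$ or $2^{\aleph_0}$ indecomposable pure-injective models.
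\end{cor}

\begin{theorem}\label{leftright}
The left and right Ziegler spectra of a countable ring are homeomorphic, by a homeomorphism which induces elementary duality on open sets.
\end{theorem}
\begin{proof}
Let $C\subseteq\Zg_R$ and $C'\subseteq\Zg_{R^{\mathrm{op}}}$ be irreducible closed sets which correspond under \ref{duality}. Then $(\phi/\psi)$ misses $C$ if and only if $(D\psi/D\phi)$ misses $C'$. That is, $\phi\leq_C\psi$ if and only if $D\psi\leq_{C'}D\phi$. So there is a $C$-minimal pair if and only if there is a $C'$-minimal pair. By \ref{onegeneric} and \ref{continuum}, $C$ and $C'$ have the same number of generic points. Now apply \ref{count}.
\end{proof}

\section{Ultramatricial algebras}\label{Sultra}

An algebra over a field $k$ is \textbf{ultramatricial} if it is the union of an increasing sequence of unital subalgebras, each a finite product of full matrix algebras over $k$. Such an algebra is von Neumann regular, and it is countable if $k$ is.

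Until the end of the proof of \ref{socle}, $k$ is a field, $Z$ is a non-empty space satisfying (Z1), and $Y$ is a union of countably many locally closed Hausdorff subsets of $Z$. We will construct an ultramatricial $k$-algebra whose ideals correspond to the open subsets of $Z$, and whose factor at a point $z$ has a primitive idempotent exactly when $z\in Y$.

The space $Z$ has only countably many compact open subsets, and every open set is a union of these. Hence there is a sequence of pairs $(V_n,Y_n)$, $n\geq1$, such that
\begin{itemize}
\item $V_n$ is compact open, and every compact open subset of $Z$ is equal to some $V_n$;
\item $Y_n$ is a closed subset of $V_n$, possibly empty, and is Hausdorff;
\item $Y=\bigcup_nY_n$.
\end{itemize}
Compact open sets need not be closed, and their intersections need not be compact. The following observation takes the place of both properties.

\begin{remark}\label{trace}
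If $W\subseteq V_n$ is compact open, then $W\cap Y_n$ is closed in $W$, and so it is a compact subset of the Hausdorff space $Y_n$. Thus $W\cap Y_n$ is clopen in $Y_n$ and closed in $V_n$.
\end{remark}

A \textbf{cover} is a finite family $(U_i)_{i\in I}$ of non-empty compact open sets with union $Z$. Repetitions are allowed. For $A\subseteq I$ we put $U_A:=\bigcup_{i\in A}U_i$. A \textbf{refinement} of this cover is a cover $(W_j)_{j\in J}$ together with a relation $\to$ between $I$ and $J$, such that every $j\in J$ has a predecessor and
\[U_i=\bigcup_{i\to j}W_j\quad\text{for all }i\in I.\]
We write $A^+$ for the set of successors of elements of $A$. Note that $W_{A^+}=U_A$. The refinement is \textbf{tight} if $U_i\subseteq U_A$ implies $\{i\}^+\subseteq A^+$, for all $i\in I$ and $A\subseteq I$. Refinements are composed by composing the relations. A tight refinement followed by any refinement is tight.

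\begin{lemma}\label{tight}
Let $(U_i)_{i\in I}$ be a cover and let $V$ be compact open. There is a tight refinement $(W_j)_{j\in J}$ such that $V=W_B$ for some $B\subseteq J$.
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ consist of $V$ and the sets $U_i$. For each $z\in Z$ choose a compact open neighbourhood $W_z$ contained in every member of $\mathcal{F}$ which contains $z$. By compactness there is a finite set $J\subseteq Z$ such that each $U\in\mathcal{F}$ is the union of the $W_z$ with $z\in J\cap U$. Put $i\to z$ if $z\in U_i$, and let $B:=J\cap V$. If $U_i\subseteq U_A$ and $i\to z$, then $z\in U_a$ for some $a\in A$. So the refinement is tight.
\end{proof}

Let $(U_i)_{i\in I}$ be a cover and let $A\subseteq I$ satisfy $U_A=V_n$. We say that $A$ is \textbf{separated at $n$} if the sets $U_i\cap Y_n$, $i\in A$, are pairwise disjoint. The next lemma achieves separation at one more index without losing it at the others.

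\begin{lemma}\label{separate}
Let $(U_i)_{i\in I}$ be a cover and let $m\geq1$. For $1\leq n\leq m$ let $A_n\subseteq I$ satisfy $U_{A_n}=V_n$. Suppose that $A_n$ is separated at $n$ for all $n<m$. Then there is a refinement in which $A_n^+$ is separated at $n$ for all $n\leq m$.
\end{lemma}
\begin{proof}
For $y\in Y_m$ consider the non-empty set $\{i\in A_m\st y\in U_i\}$. By \ref{trace} it is a locally constant function of $y$. Let $E_1,\ldots,E_r$ be its values, and let $K_s\subseteq Y_m$ be the set on which it equals $E_s$. The sets $K_s$ are non-empty and compact, and they form a clopen partition of $Y_m$. Put
\[G_s:=\bigcap_{i\in E_s}U_i\quad\text{and}\quad T_s:=\{n\leq m\st E_s\cap A_n\neq\emptyset\}.\]
Then $G_s$ is open, $K_s\subseteq G_s$, $m\in T_s$, and $G_s\subseteq V_n$ for all $n\in T_s$.

By recursion on $s$ we choose compact open sets $W_s\subseteq G_s$ such that
\begin{enumerate}[(a)]
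\item $W_s\cap Y_m=K_s$;
\item $W_s\cap W_t\cap Y_n=\emptyset$ whenever $t<s$ and $n\in T_s\cap T_t$.
\end{enumerate}
To do this, remove from $G_s$ the set $Y_m\setminus K_s$, which is closed in $V_m$. Remove also the sets $W_t\cap Y_n$ for $t<s$ and $n\in T_s\cap T_t$, which are closed in $V_n$ by \ref{trace}. Since $G_s\subseteq V_n$ for all $n\in T_s$, what remains is open. It contains $K_s$, because $W_t\cap K_s=K_t\cap K_s=\emptyset$ for $t<s$. So it contains a compact open neighbourhood $W_s$ of the compact set $K_s$.

For $i\in I$ let $S_i:=\{s\st i\in E_s\}$. The set $U_i\setminus\bigcup_{s\in S_i}W_s$ is closed in $U_i$ and hence compact. It is contained in
\[U_i\setminus\bigcup\{W_s\cap Y_n\st s\in S_i,\ n\leq m,\ i\in A_n\},\]
which is open by \ref{trace}. Choose a compact open set $W_i$ lying between these two sets. Then $U_i=W_i\cup\bigcup_{s\in S_i}W_s$, and
\begin{enumerate}[(a),start=3]
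\item $W_i\cap W_s\cap Y_n=\emptyset$ whenever $s\in S_i$ and $i\in A_n$.
\end{enumerate}

Let $J$ be the disjoint union of $\{1,\ldots,r\}$ and $\{i\in I\st W_i\neq\emptyset\}$. Put $i\to s$ for $s\in S_i$, and put $i\to i$ if $W_i\neq\emptyset$. This defines a refinement $(W_j)_{j\in J}$.

If $i\in A_m$, then $U_i\cap Y_m=\bigcup_{s\in S_i}K_s$, so $W_i\cap Y_m=\emptyset$ by (a) and (c). Together with (a), this shows that $A_m^+$ is separated at $m$.

Now let $n<m$, and let $j,j'$ be distinct elements of $A_n^+$, with predecessors $i,i'\in A_n$ respectively. If $i\neq i'$, then $W_j\cap W_{j'}\cap Y_n\subseteq U_i\cap U_{i'}\cap Y_n=\emptyset$. Suppose that $i=i'$. Either $j,j'\in S_i$, in which case $n\in T_j\cap T_{j'}$ and (b) applies, or one of $j,j'$ is $i$ and (c) applies. So $A_n^+$ is separated at $n$.
\end{proof}

We now construct a sequence of covers $(U_v)_{v\in I_m}$, $m\geq0$, with disjoint index sets, together with subsets $A_n^m\subseteq I_m$ for $1\leq n\leq m$, such that
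\begin{enumerate}[(C1)]
\item the $(m+1)$st cover is a tight refinement of the $m$th;
\item $U_{A_n^m}=V_n$ and $A_n^{m+1}=(A_n^m)^+$;
\item $A_n^m$ is separated at $n$.
\end{enumerate}
Start with the cover whose only member is $Z$. To pass from level $m-1$ to level $m$, apply \ref{tight} with $V=V_m$. This gives subsets of the new index set representing $V_1,\ldots,V_m$, namely the sets $(A_n^{m-1})^+$ for $n<m$ and the set $B$. Then apply \ref{separate} $m$ times, to obtain separation at $1$, then at $1,2$, and so on up to $1,\ldots,m$. Take the composite of these $m+1$ refinements.

Next we attach multiplicities to the edges. For $v\in I_m$ let
\[\iota(v):=\min\{n\leq m\st v\in A_n^m\text{ and }U_v\cap Y_n\neq\emptyset\},\]
with $\min\emptyset=\infty$. For $v\in I_m$ and $w\in I_{m+1}$ let
\[c(v,w):=\begin{cases}0&\text{if $w$ is not a successor of $v$},\\1&\text{if $v\to w$ and }\iota(v)=\iota(w)<\infty,\\2&\text{otherwise.}\end{cases}\]
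Put $d_v:=1$ for $v\in I_0$, and $d_w:=\sum_vc(v,w)d_v$ for $w\in I_{m+1}$. Let
\[R_m:=\prod_{v\in I_m}M_{d_v}(k).\]
Map $R_m$ to $R_{m+1}$ by taking the $w$-component of the image of $(r_v)_v$ to be block diagonal, with $c(v,w)$ copies of each $r_v$. This is a unital homomorphism. It is injective because every $U_v$ is non-empty, so that every $v$ has a successor. Let $R$ be the union of the $R_m$.

For $r\in R_m$ define
\[\supp r:=U_A,\quad\text{where }A=\{v\in I_m\st r_v\neq0\}.\]
When $r$ is regarded as an element of $R_{m+1}$, the set $A$ is replaced by $A^+$. So $\supp r$ is a compact open set which does not depend on $m$. We have $\supp(r+s)\subseteq\supp r\cup\supp s$ and $\supp(rs)\subseteq\supp r\cap\supp s$. Thus, for each open $U\subseteq Z$,
\[\fa(U):=\{r\in R\st\supp r\subseteq U\}\]
is a two-sided ideal.

\begin{proposition}\label{ideals}
The map $U\mapsto\fa(U)$ is an isomorphism from the lattice of open subsets of $Z$ to the lattice of two-sided ideals of $R$.
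\end{proposition}
\begin{proof}
By (C2), every compact open set is the support of an element of $R$. So $U$ is the union of the supports of the elements of $\fa(U)$. Hence $\fa(U)\subseteq\fa(U')$ if and only if $U\subseteq U'$.

Let $\mathfrak{b}$ be an ideal and let $U:=\bigcup_{s\in\mathfrak{b}}\supp s$. Clearly $\mathfrak{b}\subseteq\fa(U)$. If $r\in\fa(U)$, then by compactness $\supp r\subseteq\supp s_1\cup\cdots\cup\supp s_t$ for some $s_1,\ldots,s_t\in\mathfrak{b}$. Choose $m$ such that $r$ and all the $s_i$ lie in $R_m$. The ideal $\mathfrak{b}\cap R_m$ is the product of the matrix factors indexed by some $A\subseteq I_m$, and $\supp r\subseteq U_A$. By (C1), every $v\in I_m$ with $r_v\neq0$ has all its successors in $A^+$. So $r$ lies in the product of the factors of $R_{m+1}$ indexed by $A^+$. This product is the ideal of $R_{m+1}$ generated by $\mathfrak{b}\cap R_m$, and therefore $r\in\mathfrak{b}$.
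\end{proof}

For $z\in Z$ let $P_z:=\fa(Z\setminus\cl z)=\{r\in R\st z\notin\supp r\}$.

\begin{proposition}\label{socle}
The ring $R/P_z$ has a primitive idempotent if and only if $z\in Y$.
\end{proposition}
\begin{proof}
The ring $R/P_z$ is the union of the algebras
\[\overline{R}_l:=\prod_{v\in I_l,\ z\in U_v}M_{d_v}(k),\]
embedded in one another with multiplicities $c(v,w)$. Call an infinite path $v_m\to v_{m+1}\to\cdots$, with $v_l\in I_l$, \textbf{rigid} if for all $l\geq m$ the vertex $v_{l+1}$ is the unique successor $w$ of $v_l$ with $z\in U_w$, and $c(v_l,v_{l+1})=1$.

An idempotent $e\in\overline{R}_m$ is primitive in $R/P_z$ if and only if it is primitive in $\overline{R}_l$ for all $l\geq m$. The latter means that, for each $l\geq m$, it has rank one in one factor $v_l$ and is zero in the other factors. If this holds at level $l$, then the rank of $e$ in the factor $w$ of $\overline{R}_{l+1}$ is $c(v_l,w)$. So $R/P_z$ has a primitive idempotent if and only if there is a rigid path.

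Suppose that $z\in Y_n$. By (C2) and (C3), for each $l\geq n$ there is exactly one $v_l\in A_n^l$ with $z\in U_{v_l}$. All successors of $v_l$ lie in $A_n^{l+1}$, and $z\in U_w$ for at least one successor $w$. So $v_{l+1}$ is the unique such successor. Moreover $\iota(v_l)\leq n$. Fix $t\leq n$. If $v_l\in A_t^l$ holds for some $l$, then it holds for all larger $l$. If $U_{v_l}\cap Y_t=\emptyset$ holds for some $l$, then it too holds for all larger $l$. It follows that $\iota(v_l)$ is eventually constant. Hence a tail of the path $(v_l)_l$ is rigid.

Conversely, let $v_m\to v_{m+1}\to\cdots$ be rigid. By the definition of $c$, all the $\iota(v_l)$ are equal to the same finite number $n$. So $z\in U_{v_m}\subseteq V_n$, and every $U_{v_l}$ meets $Y_n$. Suppose that $z\notin Y_n$. Since $Y_n$ is closed in $V_n$, there is $t$ with
\[z\in V_t\subseteq U_{v_m}\setminus Y_n.\]
Take $l\geq\max(m,t)$. Choose $u\in A_t^l$ with $z\in U_u$, and a successor $w$ of $u$ with $z\in U_w$. Let $A\subseteq I_l$ be the set of endpoints of paths starting at $v_m$. Then $U_u\subseteq V_t\subseteq U_{v_m}=U_A$, and so $w\in A^+$ by (C1). Thus there is a path from $v_m$ to $w$. Each vertex $v$ on it satisfies $z\in U_w\subseteq U_v$, so rigidity gives $w=v_{l+1}$. But $U_w\subseteq V_t$ does not meet $Y_n$, a contradiction. Therefore $z\in Y_n\subseteq Y$.
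\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $Z$ be a non-empty topological space and let $k$ be a countable field. The following are equivalent.
\begin{enumerate}
\item $Z$ is homeomorphic to the Ziegler spectrum of a countable ring.
\item $Z$ satisfies \textup{(Z1)--(Z4)}.
\item $Z$ is homeomorphic to the Ziegler spectrum of an ultramatricial $k$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
That (3) implies (1) is clear, and that (1) implies (2) is \ref{necessary}.

Assume (2). Let $Y$ be the set of $T_0$-points of $Z$, and let $R$ be the algebra constructed above from $k$, $Z$ and $Y$. By \ref{ideals} and \ref{regular}(1), the map $U\mapsto O(\fa(U))$ is an isomorphism between the lattices of open subsets of $Z$ and $\Zg_R$. By (Z2), every irreducible closed subset of $Z$ has the form $\cl z$. The corresponding subset of $\Zg_R$ is $C:=\Zg_R\setminus O(P_z)$.

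By \ref{regular}(2) and \ref{socle}, there is a $C$-minimal pair if and only if $z\in Y$. As $R$ is countable, \ref{onegeneric} and \ref{continuum} show that $C$ has one generic point if $z\in Y$, and $2^{\aleph_0}$ generic points otherwise. By (Z3), the same is true of $\cl z$. So $Z$ and $\Zg_R$ are homeomorphic by \ref{count}.
\end{proof}

The empty space is the spectrum of the zero ring. Properties (Z1)--(Z4) pass to closed subsets and to compact open subsets, and a finite space has them exactly when it is $T_0$. This gives the following.

\begin{cor}
\leavevmode
\begin{enumerate}
\item Every closed subset, and every compact open subset, of the Ziegler spectrum of a countable ring is again homeomorphic to the Ziegler spectrum of a countable ring.
\item A finite space is the Ziegler spectrum of a countable ring if and only if it is $T_0$.
\end{enumerate}
\end{cor}

\begin{remark}
Property \textup{(Z4)} does not follow from the others. Let $Y$ be any subset of the Cantor set, and replace each point outside $Y$ by $2^{\aleph_0}$ indistinguishable points. The resulting space satisfies \textup{(Z1)--(Z3)}. It is the Ziegler spectrum of a countable ring if and only if $Y$ is an $F_\sigma$ set.
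\end{remark}

\section{Uncountable rings}\label{Suncountable}

In this section we show that neither direction of \ref{main} survives if the word ``countable'' is simply deleted.

\subsection{Nearly simple uniserial domains}

Let $R$ be a uniserial domain which is \textbf{nearly simple}, meaning that the Jacobson radical $\J(R)$ is non-zero and is the only non-zero proper two-sided ideal. By \cite[Section 4.1]{GP}, which builds on \cite{Pun}, the space $\Zg_R/T_0$ has four points. They are represented by $R/\J(R)$, the division ring of fractions $Q$, the injective hull $E$ of $R/\J(R)$, and the pure-injective hull $N$ of $R_R$. The point $Q$ lies in the closures of $E$ and $N$, and there are no other specialisations. For countable $R$ we can now describe the whole space.

\begin{proposition}
Let $R$ be a countable nearly simple uniserial domain. Then $R/\J(R)$ and $Q$ are $T_0$-points, and the classes of $E$ and $N$ each have $2^{\aleph_0}$ elements.
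\end{proposition}
\begin{proof}
We apply \ref{necessary}. The modules $R/\J(R)$ and $Q$ are simple over their endomorphism rings, so $x=x/x=0$ is a minimal pair for the closure of each.

Over a uniserial ring, the subgroups of a point $M$ defined by pp-$1$-formulae form a chain, and each has the form $Ms$ or $\ann_M(s)$ with $s\in R$; see \cite{EH} or \cite[Sections 1 and 2]{GP}. The module $N$ is torsion-free and contains $R$ as a pure submodule. So its chain consists of the subgroups $Ns$, and is isomorphic to the chain of principal left ideals of $R$. The module $E$ is a divisible cogenerator. So its chain consists of the subgroups $\ann_E(s)$, and is anti-isomorphic to the chain of principal right ideals.

Since $\J(R)^2=\J(R)$ and $R$ is uniserial, every non-unit is a product of two non-units. As $R$ is a domain and $\J(R)\neq0$, both chains of principal ideals are dense. So neither $\cl N$ nor $\cl E$ has a minimal pair.
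\end{proof}

By contrast, it is shown in \cite[Section 4.1]{GP} that the Ziegler spectrum of a certain uncountable nearly simple uniserial domain, taken from \cite{DP}, has only six points. There the classes of $E$ and $N$ have two elements each. So (Z3) fails, and this six-point space is not the Ziegler spectrum of any countable ring.

\subsection{Lattices of open sets}

We now ignore the sizes of the classes and consider only the lattice of open sets. For a space $X$, let $S(X)$ be the join-semilattice of compact open subsets of $X$. Our aim is the following theorem. Its first part is a translation of known results, included to show that the second part is sharp.

\begin{theorem}\label{aleph2}
Consider compact sober spaces $X$ with a basis of compact open sets.
\begin{enumerate}
\item If $|S(X)|\leq\aleph_1$, then the lattice of open subsets of $X$ is isomorphic to that of $\Zg_R$ for some von Neumann regular ring $R$.
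\item There is such a space $X$, which is $T_0$ and has $|S(X)|=\aleph_2$, whose lattice of open subsets is not isomorphic to that of $\Zg_R$ for any ring $R$. In particular, $X$ is not homeomorphic to any $\Zg_R/T_0$.
\end{enumerate}
\end{theorem}

For a lattice $L$, let $\Conc L$ be the join-semilattice of its finitely generated congruences. A homomorphism $\mu:S\to T$ of join-semilattices is \textbf{weakly distributive} if, whenever $\mu(a)\leq b_0\vee b_1$, there are $a_0,a_1\in S$ with $a\leq a_0\vee a_1$ and $\mu(a_i)\leq b_i$ for $i=0,1$. The following result was proved by Wehrung \cite{Weh07} with $\aleph_{\omega+1}$ in place of $\aleph_2$.

\begin{theorem}[R\r{u}\v{z}i\v{c}ka]\cite{Ruz08}\label{ruzicka}
There is a distributive join-semilattice $G$ with $0$ and $1$, of cardinality $\aleph_2$, such that for no lattice $L$ is there a weakly distributive $(\vee,0)$-homomorphism $\Conc L\to G$ with $1$ in its range.
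\end{theorem}

For an open set $U\subseteq\Zg_R$, let $\theta_U$ be the congruence $\equiv_C$ on $\pp_R^1$, where $C=\Zg_R\setminus U$. So if $\psi\leq\phi$, then $(\phi,\psi)\in\theta_U$ if and only if $(\phi/\psi)\subseteq U$. Recall that a lattice congruence is determined by the comparable pairs which it contains.

\begin{lemma}\label{join}
For open sets $U,V\subseteq\Zg_R$ we have $\theta_{U\cup V}=\theta_U\vee\theta_V$.
\end{lemma}
\begin{proof}
Put $\theta:=\theta_U\vee\theta_V$. Clearly $\theta\subseteq\theta_{U\cup V}$. Suppose that $\psi\leq\phi$ and $(\phi,\psi)\notin\theta$. By Zorn's lemma, there is a filter of $\pp_R^1/\theta$ which is maximal subject to containing the class of $\phi$ and omitting the class of $\psi$. Let $p$ be its preimage in $\pp_R^1$.

If $\sigma_1,\sigma_2\notin p$, then by maximality there is $\tau\in p$ such that $\sigma_i\wedge\tau\leq\psi$ modulo $\theta$ for $i=1,2$. Hence $\sigma_1\wedge\tau+\sigma_2\wedge\tau\notin p$, and $p$ is irreducible by \ref{ziegler}(1). The point $N(p)$ lies in $(\phi/\psi)$. By \ref{hull} it lies in neither $U$ nor $V$. So $(\phi,\psi)\notin\theta_{U\cup V}$.
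\end{proof}

\begin{proposition}\label{weakdist}
For every ring $R$ there is a weakly distributive $(\vee,0)$-homomorphism $\mu:\Conc(\pp_R^1)\to S(\Zg_R)$ with $\Zg_R$ in its range.
\end{proposition}
\begin{proof}
For a congruence $\theta$ on $\pp_R^1$, let $\mu(\theta)$ be the union of the sets $(\phi/\psi)$ with $\psi\leq\phi$ and $(\phi,\psi)\in\theta$. For every open set $U$,
\[\mu(\theta)\subseteq U\iff\theta\subseteq\theta_U.\]
It follows that $\mu$ preserves joins and $0$, and that for $\psi\leq\phi$ it sends the congruence generated by $(\phi,\psi)$ to $(\phi/\psi)$. So $\mu$ maps $\Conc(\pp_R^1)$ into $S(\Zg_R)$, by \ref{ziegler}(2), and $\Zg_R=(x=x/x=0)$ is in the image.

Let $\theta$ be finitely generated and suppose that $\mu(\theta)\subseteq U\cup V$. By \ref{join}, $\theta\subseteq\theta_U\vee\theta_V$. As $\theta$ is finitely generated, there are finitely generated congruences $\theta_0\subseteq\theta_U$ and $\theta_1\subseteq\theta_V$ with $\theta\subseteq\theta_0\vee\theta_1$. These satisfy $\mu(\theta_0)\subseteq U$ and $\mu(\theta_1)\subseteq V$.
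\end{proof}

\begin{proof}[Proof of theorem \ref{aleph2}]
(1) Wehrung \cite{Weh00} proved that an algebraic distributive lattice with at most $\aleph_1$ compact elements and compact top element is the ideal lattice of a unital regular ring. Apply this to the lattice of open subsets of $X$, and use \ref{regular}(1).

(2) Let $G$ be as in \ref{ruzicka} and let $X$ be its Stone space of prime ideals \cite[Section II.5]{Gra}. This is a compact sober $T_0$-space with a basis of compact open sets, and $S(X)\cong G$. If the lattices of open subsets of $X$ and $\Zg_R$ were isomorphic, then we would have $S(\Zg_R)\cong G$. By \ref{weakdist}, this contradicts \ref{ruzicka}.
\end{proof}

\begin{remark}
The semilattice $G$ has a countable elementary subsemilattice. This is distributive and has $0$ and $1$, so it is isomorphic to some $S(\Zg_R)$ by \ref{aleph2}(1) applied to its Stone space. Thus the semilattices $S(\Zg_R)$, for arbitrary rings $R$, cannot be characterised by first-order conditions.
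\end{remark}

By \ref{main}, every spectral space with a countable basis has the form $\Zg_R/T_0$. By \cite{Ruz04} and \ref{regular}(1), every spectral space has the same lattice of open sets as some Ziegler spectrum.

\begin{question}
Is every spectral space homeomorphic to $\Zg_R/T_0$ for some ring $R$?
\end{question}

\begin{thebibliography}{Weh07}

\bibitem[BE78]{BE}
O.~Bratteli and G.~A. Elliott, \emph{Structure spaces of approximately finite-dimensional $C^*$-algebras, II}, J. Funct. Anal. \textbf{30} (1978), 74--82.

\bibitem[Ber86]{Ber}
G.~M. Bergman, \emph{Von Neumann regular rings with tailor-made ideal lattices}, unpublished note, 1986.

\bibitem[DP07]{DP}
N.~Dubrovin and G.~Puninski, \emph{Classifying projective modules over some semilocal rings}, J. Algebra Appl. \textbf{6} (2007), 839--865.

\bibitem[EH95]{EH}
P.~C. Eklof and I.~Herzog, \emph{Model theory of modules over a serial ring}, Ann. Pure Appl. Logic \textbf{72} (1995), 145--176.

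\bibitem[Gli61]{Gli}
J.~Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. (2) \textbf{73} (1961), 572--612.

\bibitem[GP17]{GP}
L.~Gregory and G.~Puninski, \emph{Ziegler spectra of serial rings}, arXiv:1711.01673.

\bibitem[Gr\"a11]{Gra}
G.~Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, 2011.

\bibitem[Gre13]{Gre}
L.~Gregory, \emph{Sobriety for the Ziegler spectrum of a Pr\"ufer domain}, J. Pure Appl. Algebra \textbf{217} (2013), 1980--1993.

\bibitem[GW01]{GW}
K.~R. Goodearl and F.~Wehrung, \emph{Representations of distributive semilattices in ideal lattices of various algebraic structures}, Algebra Universalis \textbf{45} (2001), 71--102.

\bibitem[Her93]{Her}
I.~Herzog, \emph{Elementary duality of modules}, Trans. Amer. Math. Soc. \textbf{340} (1993), 37--69.

\bibitem[Hoc69]{Hoc}
M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

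\bibitem[Pos25]{Pos}
S.~Posur, \emph{On the computation of the vanishing locus of a finitely presented functor}, arXiv:2503.10524.

\bibitem[Pre09]{PSL}
M.~Prest, \emph{Purity, Spectra and Localisation}, Encyclopedia of Mathematics and its Applications 121, Cambridge University Press, 2009.

\bibitem[Pun01]{Pun}
G.~Puninski, \emph{Some model theory over a nearly simple uniserial domain and decompositions of serial modules}, J. Pure Appl. Algebra \textbf{163} (2001), 319--337.

\bibitem[R\r{u}\v{z}04]{Ruz04}
P.~R\r{u}\v{z}i\v{c}ka, \emph{Lattices of two-sided ideals of locally matricial algebras and the $\Gamma$-invariant problem}, Israel J. Math. \textbf{142} (2004), 1--28.

\bibitem[R\r{u}\v{z}08]{Ruz08}
P.~R\r{u}\v{z}i\v{c}ka, \emph{Free trees and the optimal bound in Wehrung's theorem}, Fund. Math. \textbf{198} (2008), 217--228.

\bibitem[Weh00]{Weh00}
F.~Wehrung, \emph{Representation of algebraic distributive lattices with $\aleph_1$ compact elements as ideal lattices of regular rings}, Publ. Mat. \textbf{44} (2000), 419--435.

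\bibitem[Weh07]{Weh07}
F.~Wehrung, \emph{A solution to Dilworth's congruence lattice problem}, Adv. Math. \textbf{216} (2007), 610--625.

\bibitem[Zie84]{Zie}
M.~Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic \textbf{26} (1984), 149--213.

\end{thebibliography}

\end{document}
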